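\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\lif}{\leftarrow}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\Bag}{\mathrm{Bag}}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\msg}[1]{\langle #1\rangle}
\newcommand{\rt}{\varepsilon}
\newcommand{\Exp}[1]{\textup{#1\textsc{ExpTime}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Complexity of Guarded Disjunctive\\ Answer Set Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

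\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the answer set semantics for guarded existential rules with both disjunction and default negation, where existential quantifiers are read as Skolem functions. Query answering is \Exp{3}-complete. This is one exponential more than for rules without disjunction, and one more than for disjunctive rules under the classical semantics. We give tight bounds on the combined, bounded-width and data complexity of guarded, frontier-guarded, weakly guarded and weakly frontier-guarded programs. The upper bounds allow arbitrary safe negation in rules and queries. The lower bounds hold for programs without negation and a query consisting of one ground literal.

The upper bounds rest on a characterization of infinite answer sets by certificates of provability that can be checked along a tree. For programs without disjunction it gives \Exp{2}-completeness for all four classes, with no coveredness condition on negated query atoms. Finally, weakly guarded disjunctive programs express exactly the database properties in \Exp{2}. They are therefore strictly more expressive than their normal counterparts, with no complexity assumption.
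\end{abstract}

\section{Introduction}

Answer Set Programming (ASP) combines disjunction and default negation under the semantics of \citet{GL91}. Reasoning with ontologies calls for a further feature, namely rules that assert the existence of unnamed objects. When these objects are represented by Skolem terms, answer sets may be infinite and reasoning becomes undecidable. A standard remedy is to require that rules be \emph{guarded} \citep{CGK13}.

Disjunction and negation have each been added to guarded rules. With disjunction and the classical semantics, answering conjunctive queries is \Exp{2}-complete \citep{BMMP16}. For normal rules, which have default negation but no disjunction, \citet{GHKL21} proved decidability under the answer set semantics and obtained the same bound. To our knowledge, the complexity of the answer set semantics for guarded rules with both features has remained open. Tight bounds were known for more special disjunctive languages with function symbols \citep{ES09,ES10}. We settle the problem as follows:
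\begin{quote}\it
Deciding whether a query holds in all answer sets of a guarded disjunctive program is complete for deterministic triple exponential time.
\end{quote}
Table~\ref{table} gives the full result, which includes the three usual generalizations of guardedness.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Programs & Combined & Bounded width & Data \\
\hline
guarded                 & \Exp{3} & \Exp{2} & $\Sigma_2^p$ \\
frontier-guarded        & \Exp{3} & \Exp{3} & $\Sigma_2^p$ \\
weakly guarded          & \Exp{3} & \Exp{2} & \Exp{2} \\
weakly frontier-guarded & \Exp{3} & \Exp{3} & \Exp{2} \\
\hline
\end{tabular}
\caption{Existence of an answer set is complete for these classes. For query answering, replace $\Sigma_2^p$ by $\Pi_2^p$.}
\label{table}
\end{table}

The difficulty comes from minimality. Suppose that every item is basic or has a part, which is again an item:
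\[
\p{basic}(x)\lor\bigl(\p{part}(x,f(x))\land\p{item}(f(x))\bigr)\lif\p{item}(x).
\]
Given the facts $\p{item}(c)$ and $\p{basic}(c)$, we could choose the second disjunct and obtain a model in which $c$ has a part. This model is not an answer set, because nothing makes that choice necessary. In larger programs, whether a choice is necessary may depend on choices made arbitrarily far away.

We express minimality as provability. Once the false atoms are assumed false, every true atom must follow from the reduct of the program. We spread the reduct over an infinite tree and record on each edge what can be proved about the atoms shared across it. A fairness condition ensures that these claims have finite proofs. The lower bounds show that records of this size cannot be avoided.

Our method also removes a restriction on queries. The complexity bounds of \citet{GHKL21} for queries with negation concern \emph{covered} queries, in which the variables of each negated atom occur together in one positive atom. We only require that each variable occur in some positive atom.

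Throughout, distinct ground terms denote distinct objects. The reader is expected to know the basic complexity classes and alternating Turing machines.

Section~\ref{back} fixes the syntax and semantics. Section~\ref{local} converts a program into a tree of propositional theories. Section~\ref{cert} contains the characterization of answer sets and the upper bounds, and Section~\ref{lower} contains the lower bounds. Section~\ref{appl} draws consequences for normal programs and for expressive power. Section~\ref{concl} reviews related work. All proofs are collected in Appendix~\ref{proofs}.

\section{Background}\label{back}

We define programs directly in Skolemized form. We then recall answer sets and the four guardedness conditions.

\subsection{Logic Programs}

A \emph{rule} $r$ has the form
\[
F_r\;\lif\;\bigwedge_{\beta\in B_r^+}\beta\;\land\bigwedge_{\gamma\in B_r^-}\lnot\gamma .
\]
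Here $B_r^+$ and $B_r^-$ are finite sets of function-free atoms, and the \emph{head} $F_r$ is a disjunction of nonempty conjunctions of atoms. Rules are \emph{safe}: every variable of $r$ occurs in $B_r^+$. We write $\Var(r)$ for the set of variables of $r$. The \emph{frontier} $\bar x_r$ is a fixed list of the variables of $F_r$. Each argument of a head atom is a constant, a variable, or a term $f(\bar x_r)$, where the function symbol $f$ occurs in no other rule. A term $f()$ does not count as a constant.

Existential rules take this form when they are Skolemized, either over the body variables that occur in the head or over all body variables. The two conventions agree on the rules used in our lower bounds.

A rule is \emph{generating} if it contains a function symbol. It is \emph{normal} if its head has at most one disjunct, and \emph{positive} if $B_r^-=\emptyset$. It is a \emph{constraint} if its head is the empty disjunction $\bot$, and \emph{proper} otherwise. A \emph{program} $P$ is a finite set of rules, and $P^\circ$ is the set of its proper rules. A \emph{database} $D$ is a finite set of function-free ground atoms. We may assume that all predicates of $D$ occur in $P$.

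\subsection{Answer Sets}

Ground atoms are treated as propositional atoms, and a truth assignment is identified with the set of atoms that it makes true. The symbol $\models$ denotes classical satisfaction and entailment.

\begin{definition}[\citealp{GL91}]
Let $T$ be a set of ground atoms. The \emph{reduct} $P^T$ consists of the formulas $\bigwedge B_r^+\theta\to F_r\theta$, for all $r\in P$ and all ground substitutions $\theta$ with $B_r^-\theta\cap T=\emptyset$. The set $T$ is an \emph{answer set} of $P\cup D$ if it is an inclusion-minimal model of $D\cup P^T$.
\end{definition}

If $T$ satisfies the reduct of a constraint, so does every subset of $T$. Adding constraints therefore just removes the answer sets that violate them.

A \emph{query} is a finite disjunction of existentially closed safe rule bodies. \emph{Query answering} asks whether a query holds in every answer set. This is the case exactly when no answer set remains after adding the constraint $\bot\lif B$ for each disjunct $B$ of the query. Conversely, a fresh nullary atom holds in every answer set exactly when there is none. So it is enough to study the \emph{existence problem}: does $P\cup D$ have an answer set?

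\subsection{Guarded Programs}

A \emph{position} is an argument place of a predicate. The \emph{affected} positions of $P$ form the least set with the following property. If a position of a head atom of $r$ holds a function term, or a variable that occurs in $B_r^+$ only at affected positions, then it is affected. A variable of $r$ is \emph{harmful} if it occurs in $B_r^+$ only at affected positions. A set of variables is \emph{guarded in $r$} if it is empty or occurs within a single atom of $B_r^+$.

\begin{definition}[\citealp{CGK13,BLMS11}]
A program is \emph{guarded} if $\Var(r)$ is guarded in $r$ for every proper rule $r$. It is \emph{frontier-guarded} if the same holds for the frontier variables, \emph{weakly guarded} if it holds for the harmful variables, and \emph{weakly frontier-guarded} if it holds for the harmful frontier variables.
\end{definition}

We impose no guardedness condition on constraints, so all four classes are closed under adding the constraints of a query. Guarded programs belong to all four classes, and the last class contains the other three.

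The \emph{width} of $P$ is the maximum of its predicate arities and frontier lengths. For frontier-guarded programs it is just the maximum arity. In \emph{combined complexity} the input is $P\cup D$. \emph{Bounded width} means that the width is at most a fixed number, which is at least two. In \emph{data complexity} the program, including the query, is fixed; hardness then means hardness for some program of the class.

\section{Local Theories}\label{local}

We first arrange the relevant ground terms in a tree. We then replace the reduct by finite propositional theories attached to the nodes.

\subsection{The Tree of Terms}

Fix a weakly frontier-guarded program $P$ and a database $D$. The construction depends on a set $K$ of constants and a set of \emph{rigid} positions, which are chosen in one of two ways.
\begin{itemize}
\item In the \emph{general mode}, $K$ is the set of constants of $P\cup D$, and the rigid positions are those that are not affected.
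\item In the \emph{small mode}, available when $P$ is frontier-guarded, $K$ is the set of constants of $P$, and no position is rigid.
\end{itemize}
The small mode is needed only for data complexity.

\begin{definition}
Each node $v$ of the \emph{tree of terms} has a set of terms $\Bag(v)=\Old(v)\cup\New(v)$. For the root $\rt$, the set $\Old(\rt)$ is empty and $\New(\rt)$ consists of the constants of $P\cup D$. The children of $v$ are the pairs $w=(r,\bar t)$ such that $r$ is generating, $\bar t$ is a tuple over $\Bag(v)$ of length $|\bar x_r|$, and either $v=\rt$ or $\bar t$ contains a term of $\New(v)$. We put
\[
\Old(w)=K\cup\set{t \mid t\text{ is an entry of }\bar t},\qquad
\New(w)=\set{f(\bar t)\mid f\text{ occurs in }r}.
\]
The terms of $\New(v)$ are \emph{born} at $v$. A ground atom is \emph{admissible} if its arguments lie in one bag and its rigid positions hold elements of $K$. A set of atoms is admissible if all its members are.
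\end{definition}

\begin{lemma}\label{admissible}
(i) If $B_r^+\theta$ is admissible, then $\bar x_r\theta$ lies in one bag and the atoms of $F_r\theta$ are admissible. If moreover $r$ is generating, then $(r,\bar x_r\theta)$ is a node.
(ii) Every answer set of $P\cup D$ is admissible.
\end{lemma}

\subsection{Distributing the Reduct}

In the general mode, call a proper rule \emph{direct} if its harmful variables are guarded in it. All other rules, and all rules in the small mode, are \emph{indirect}. If $r$ is direct and $B_r^+\theta$ is admissible, then all values of $\theta$ lie in one bag. The body of an indirect rule may instead be matched across many bags.

We associate three kinds of propositional atoms with a node $v$.
\begin{itemize}
\item The \emph{ordinary atoms} of $v$ are the ground atoms with arguments in $\Bag(v)$. They form the set $G_v$.
\item The \emph{triggers} of $v$ are symbols $[r,\bar t]$, where $r\in P$ and $\bar t$ is a tuple over $\Bag(v)$ of length $|\bar x_r|$. A trigger says that $r$ fires with frontier $\bar t$.
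\item If $v\ne\rt$, the \emph{messages} of $v$ are symbols $\msg{v,r,X,\sigma}$, where $r$ is indirect, $\emptyset\ne X\subseteq\Var(r)$, and $\sigma$ is a partial map from $\Var(r)\setminus X$ to $\Old(v)$.
\end{itemize}
A message reports part of a match of the body of $r$ whose trigger might be false. The variables in $X$ have been matched to terms born in the subtree at $v$, and $\sigma$ records the variables matched to old terms.

Let $A_v$ consist of the ordinary atoms, triggers and messages of $v$, together with the messages of its children. For a child $w$ of $v$, the \emph{interface} is $J_w=A_w\cap A_v$. It consists of the ordinary atoms and triggers over $\Old(w)$ and the messages of $w$. Removing the triggers and messages of constraints from $J_w$ leaves the set $J_w^\circ$.

If $\tau$ is a partial substitution and $u$ is a node, $\tau|u$ denotes the restriction of $\tau$ to the variables whose values lie in $\Old(u)$.

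\begin{definition}
A \emph{plan} for an indirect rule $r$ at $v$ consists of a partial map $\tau$ from $\Var(r)$ to $\Bag(v)$ and a set $X_w\subseteq\Var(r)$ for each child $w$ of $v$. The sets $\dom\tau$ and $X_w$ must be pairwise disjoint. With $X=\tau^{-1}(\New(v))\cup\bigcup_w X_w$, we require:
\begin{description}
\item[(P1)] $X=\Var(r)$ if $v=\rt$, and $X\neq\emptyset$ otherwise.
\item[(P2)] Let $Y$ be the set of frontier variables or the set of variables of an atom of $B_r^+$. If $Y$ meets $X_w$, then $Y\subseteq X_w\cup\dom(\tau|w)$.
\item[(P3)] $\gamma\tau\notin T$ for each $\gamma\in B_r^-$ whose variables lie in $\dom\tau$.
\end{description}
Here $T$ is a given admissible set. The \emph{clause} of the plan is an implication. Its premise is the conjunction of the atoms $\beta\tau$, for $\beta\in B_r^+$ with all variables in $\dom\tau$, and the messages $\msg{w,r,X_w,\tau|w}$ with $X_w\ne\emptyset$. Its conclusion is the disjunction of at most two atoms:
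\begin{itemize}
\item $\msg{v,r,X,\tau|v}$, which is present if $v\ne\rt$;
\item $[r,\bar x_r\tau]$, which is present if $\tau$ is defined on all of $\bar x_r$ and either $v=\rt$ or $\bar x_r\tau$ contains a term of $\New(v)$.
\end{itemize}
\end{definition}

\begin{definition}
For an admissible set $T$, the \emph{local theory} $\Psi_v$ consists of:
\begin{description}
\item[(L1)] $\lnot a$ for each $a\in G_v\setminus T$, and also the atoms of $D$ if $v=\rt$;
\item[(L2)] $[r,\bar t]\to F_r(\bar t)$, if $v=(r,\bar t)$, or if $r$ is not generating and $\bar t$ lies in $\Bag(v)$;
\item[(L3)] $\bigwedge B_r^+\theta\to[r,\bar x_r\theta]$, for direct $r$ and $\theta\colon\Var(r)\to\Bag(v)$ with $B_r^-\theta\cap T=\emptyset$;
\item[(L4)] the clauses of all plans at $v$.
\end{description}
The theory $\Phi_v$ is obtained by omitting the formulas that come from constraints. We put $\Psi=\bigcup_v\Psi_v$ and $\Phi=\bigcup_v\Phi_v$.
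\end{definition}

The theory $\Psi_v$ is finite, uses only atoms of $A_v$, and depends on $T$ only through $T\cap G_v$. The next lemma says that, taken together, the local theories express the reduct.

\begin{lemma}\label{localize}
Let $T$ be admissible. A set $H$ is the set of true ordinary atoms of some model of $\Psi$ if and only if $H\subseteq T$ and $H\models D\cup P^T$. The same holds with $\Phi$ and $P^\circ$ in place of $\Psi$ and $P$.
\end{lemma}

\section{Certificates for Answer Sets}\label{cert}

Answer sets of propositional programs can be described through consistent and complete extensions by negated formulas \citep{Pea99,ONA04}. We use the classical form of this description \citep[Lemma~5.1]{ONA04}: a set is a minimal model exactly when the theory, extended with the negations of all other atoms, is consistent and entails the set. For our infinite theories it reads as follows.

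\begin{proposition}\label{provable}
An admissible set $T$ is an answer set of $P\cup D$ if and only if $\Psi$ is satisfiable and $\Phi\models a$ for every $a\in T$.
\end{proposition}

To check the entailments locally, we give each node $w\neq\rt$ three formulas over $J_w^\circ$. The formula $U_w$ is claimed to follow from the theories in the subtree at $w$. The formula $E_w$ is claimed to follow from all of $\Phi$. The formula $O_w$ is an obligation: it is what remains to be proved of an earlier claim. These formulas are taken up to equivalence, that is, as Boolean functions.

\begin{definition}
A \emph{certificate} for $T$ consists of an assignment $I\subseteq\bigcup_v A_v$ whose true ordinary atoms are those of $T$, and Boolean functions $U_w,E_w,O_w$ of $J_w^\circ$ for all $w\ne\rt$. Put $E_\rt=\top$, and call $w$ a \emph{breakpoint} if $O_w=\top$. The following must hold at each node $v$, where $w$ ranges over the children of $v$:
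\begin{description}
\item[(C1)] $T\cap G_v$ is admissible and $I\models\Psi_v$.
\item[(C2)] $\Phi_v\land E_v\land\bigwedge_w U_w\models\bigwedge(T\cap G_v)\land\bigwedge_w E_w$.
\item[(C3)] If $v\ne\rt$, then $\Phi_v\land\bigwedge_w U_w\models U_v$.
\item[(C4)] If $v\ne\rt$, then $\Phi_v\land\bigwedge_w O_w$ entails $U_v$ when $v$ is a breakpoint, and $O_v$ otherwise.
\end{description}
There is also one global condition:
\begin{description}
\item[(C5)] Every infinite branch contains infinitely many breakpoints.
\end{description}
\end{definition}

\begin{theorem}\label{certificate}
A set $T$ is an answer set of $P\cup D$ if and only if it has a certificate.
\end{theorem}

\begin{example}
The obligations cannot be omitted. Take the database $\set{n(c)}$ and the program
\[
e(x,f(x))\land n(f(x))\lif n(x),\qquad p(x)\lif e(x,y)\land p(y).
\]
Put $t_i=f^i(c)$. The tree is a path $\rt,w_0,w_1,\dots$, and $t_{i+1}$ is born at $w_i$. Let $T$ consist of all atoms $n(t_i)$, $e(t_i,t_{i+1})$ and $p(t_i)$. It is a model but not a minimal one. Nevertheless (C1)--(C3) can be met. Take $U_{w_i}=n(t_i)\to p(t_i)$, and let $E_{w_i}$ be the conjunction of the atoms of $T$ over $\Old(w_i)$. Each $U_{w_i}$ is justified by the next one. Conditions (C4) and (C5) exclude this infinite regress.
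\end{example}

There are $2^{2^j}$ Boolean functions of $j$ atoms, and this accounts for the additional exponential. Normal programs need far fewer. By \emph{flipping} we mean reversing the polarity of every message $\msg{w,r,X,\sigma}$ for which $X$ contains a frontier variable of $r$. A function is \emph{simple} if, after flipping, it is a conjunction of definite clauses with pairwise distinct heads. There are at most $(2^j+1)^j$ simple functions of $j$ atoms.

\begin{lemma}\label{simple}
Let $P$ be normal. After flipping and splitting conjunctive heads, each $\Phi_v$ is a set of Horn clauses. Every answer set has a certificate in which all $U_w$, $E_w$ and $O_w$ are simple.
\end{lemma}

The tree has only finitely many subtrees up to renaming of terms. The search for a certificate is therefore a B\"uchi game on a finite graph, and counting its positions gives our upper bounds.

\begin{theorem}\label{upper}
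(i) The existence problem belongs to the classes in Table~\ref{table}.
(ii) For normal weakly frontier-guarded programs it is in \Exp{2}, and in \Exp{} for data complexity. For normal frontier-guarded programs it is in \textup{NP} for data complexity.
\end{theorem}

\section{Minimal Models and Alternation}\label{lower}

The exponential lower bounds all come from one program. It guesses a computation tree whose configurations have length $2^N$, and checks the transitions at a single selected tape cell. The saturation technique of \citet{EG95} then forces the check to succeed for every selection. We state the machine simulation as a tiling problem.

\begin{definition}
A \emph{tiling system} consists of a finite set $\Theta$, subsets $\p{Left},\p{Right},\p{Fin}$ of $\Theta$, and relations $\p{Hor}\subseteq\Theta^2$ and $\p{Ver}\subseteq\Theta^3$. An \emph{instance} adds a word $t_0\cdots t_{m-1}$ over $\Theta$, with $t_0\in\p{Left}$, and a number $N>m$. A \emph{solution} is a finite nonempty prefix-closed set $W\subseteq\set{0,1}^*$ with a row $\rho_u\in\Theta^{2^N}$ for each $u\in W$, such that:
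\begin{enumerate}
\item Each row starts in $\p{Left}$, ends in $\p{Right}$, and has all adjacent pairs in $\p{Hor}$.
\item The row at the root begins with $t_0\cdots t_{m-1}$.
\item If $\rho_u$ ends in $\p{Fin}$, then $u$ is a leaf. Otherwise $u0,u1\in W$, and $(\rho_u(i),\rho_{u0}(i),\rho_{u1}(i))\in\p{Ver}$ for every column $0\le i<2^N$.
\end{enumerate}
\end{definition}

We use alternating Turing machines in a standard form. They have one tape and a non-halting initial state. Every computation halts, and each non-halting configuration has two successors, which may be equal.

\begin{lemma}\label{tiling}
For each such machine there is a tiling system with the following property. For an input $\omega$ of length $m\ge1$ there is a word $t_0\cdots t_{m-1}$ such that, whenever $N>m$ and the machine stays within $2^N$ cells on $\omega$, the instance has a solution if and only if $\omega$ is accepted. The tile $t_j$ depends only on cells $j-1,j,j+1$ of the initial configuration and on whether $j=m-1$.
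\end{lemma}

For an instance we define a positive guarded program $\Pi$ of width two. It has one constant $o$. Subscripts and superscripts are parts of predicate names. They range over $b,k,d\in\set{0,1}$, over $0\le j<N$, and over tiles $s,s_0,s_1,t$.

The first rules generate a binary tree and compute the depth of each node modulo $2^N$:
\begin{gather*}
\p{node}(o).\qquad e_d(x,f_d(x))\lif\p{node}(x).\qquad \p{node}(y)\lif e_d(x,y).\\
\p{bit}_0^j(o).\qquad \p{carry}_1^0(x)\lif\p{node}(x).\qquad
\p{carry}_{b\cdot k}^{j+1}(x)\lif\p{bit}_b^j(x)\land\p{carry}_k^j(x).\tag{R1}\\
\p{bit}_{b\oplus k}^j(y)\lif e_d(x,y)\land\p{bit}_b^j(x)\land\p{carry}_k^j(x).\\
\p{next}(x,y)\lif e_0(x,y)\land\p{carry}_0^N(x).
\end{gather*}
The only disjunctive rules choose the tiles and select a column:
\begin{equation*}
\textstyle\bigvee_{t\in\Theta}\p{tile}_t(x)\lif\p{node}(x).\qquad
\p{sel}_0^j(o)\lor\p{sel}_1^j(o).\tag{R2}
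\end{equation*}
The tile in the selected column is made known along its row:
\begin{gather*}
\p{eq}^0(x)\lif\p{node}(x).\qquad
\p{eq}^{j+1}(x)\lif\p{eq}^j(x)\land\p{bit}_b^j(x)\land\p{sel}_b^j(o).\\
\p{col}_t(x)\lif\p{eq}^N(x)\land\p{tile}_t(x).\tag{R3}\\
\p{col}_t(y)\lif\p{next}(x,y)\land\p{col}_t(x).\qquad
\p{col}_t(x)\lif\p{next}(x,y)\land\p{col}_t(y).
\end{gather*}
The rows are checked from the leaves upwards:
\begin{equation*}
\begin{aligned}
\p{good}(x)&\lif\p{next}(x,y)\land\p{tile}_t(x)\land\p{tile}_s(y)\land\p{good}(y).
  &&(t,s)\in\p{Hor}\\
\p{good}(x)&\lif\p{carry}_1^N(x)\land\p{tile}_t(x).
  &&t\in\p{Right}\cap\p{Fin}\\
\p{good}(x)&\lif\p{carry}_1^N(x)\land\p{tile}_t(x)\land\p{col}_s(x)
  &&t\in\p{Right}\setminus\p{Fin},\\
&\qquad{}\land\p{son}_{0,s_0}(x)\land\p{son}_{1,s_1}(x).
  &&(s,s_0,s_1)\in\p{Ver}\\
\p{son}_{d,s}(x)&\lif e_d(x,y)\land\p{good}(y)\land\p{tile}_t(y)\land\p{col}_s(y).
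  &&t\in\p{Left}
\end{aligned}\tag{R4}
\end{equation*}
The initial word is given by the \emph{input facts} $\p{in}^i_{t_i}(o)$, for $i<m$, and $\p{stop}^m(o)$. It is checked by
\begin{gather*}
\p{init}^0(o).\qquad
\p{init}^{j+1}(y)\lif\p{next}(x,y)\land\p{init}^j(x)\land\p{tile}_t(x)\land\p{in}_t^j(o).\tag{R5}\\
\p{ok}\lif\p{init}^j(x)\land\p{stop}^j(o)\land\p{good}(o).
\end{gather*}
Finally, a successful check saturates the selection:
\begin{equation*}
\p{sel}_b^j(o)\lif\p{ok}.\tag{R6}
\end{equation*}

\begin{lemma}\label{saturate}
The instance has a solution if and only if some minimal model of $\Pi$ contains $\p{ok}$.
\end{lemma}

As it stands, $\Pi$ has size polynomial in $N$, which gives \Exp{2}-hardness. For the other bounds we change the representation of superscripts. They become tuples of bits in a guarded program, leaves of auxiliary trees in a frontier-guarded program of width two, and database constants in a fixed weakly guarded program. In the first two cases $N$ can be exponential. This leads to our main result.

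\begin{theorem}\label{main}
The existence problem is complete for the classes in Table~\ref{table}, and query answering is complete for their complements. The lower bounds hold for positive programs extended with the single constraint $\bot\lif\lnot\p{ok}$. Equivalently, those for query answering hold for positive programs and the query $\lnot\p{ok}$.
\end{theorem}

\section{Applications and Consequences}\label{appl}

\subsection{Normal Programs}

For guarded rules and covered queries, the bounds in the next theorem are due to \citet{GHKL21}. The theorem shows that coveredness can be dropped at no cost, and it treats the three larger classes.

\begin{theorem}\label{normal}
For normal programs of each of the four classes, answering queries with arbitrary safe negation is \Exp{2}-complete. Its data complexity is \textup{coNP}-complete for guarded and frontier-guarded programs, and \Exp{}-complete for the two weak classes.
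\end{theorem}

\subsection{Expressive Power}

Let $\mathcal C$ be a class of databases over a fixed signature, closed under isomorphism. We say that $P$ \emph{defines} $\mathcal C$ if, for every database $D$ over that signature with at least two constants, $P\cup D$ has an answer set exactly when $D\in\mathcal C$. No order on $D$ is assumed.

\begin{theorem}\label{capture}
A class $\mathcal C$ is defined by a weakly guarded program if and only if it is decidable in \Exp{2}.
\end{theorem}

Without function symbols, normal and disjunctive programs define the classes in NP and $\Sigma_2^p$, respectively \citep{Sch95,EGM97}. Whether disjunction adds power there depends on whether the polynomial hierarchy collapses to NP. In our setting the separation is unconditional.

\begin{corollary}\label{separate}
Let $\mathcal N$ consist of the normal weakly frontier-guarded programs and the function-free disjunctive programs.
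(i) Some weakly guarded program defines a class that no program in $\mathcal N$ defines.
(ii) No polynomial-time translation from guarded programs into $\mathcal N$ preserves the existence of answer sets.
\end{corollary}

\section{Conclusions and Related Work}\label{concl}

The closest work is that of \citet{GHKL21}. Disjunctive rules with stratified negation serve there as an intermediate language for simulating normal rules. Theorem~\ref{main} shows that the bounds obtained in that way cannot extend to the answer sets of disjunctive rules. \citet{BMMP16} classify disjunctive rules of the guarded family under the classical semantics, where minimality plays no role. \citet{GRS14} capture \Exp{} by weakly guarded rules with stratified negation; Theorem~\ref{capture} is the corresponding result one level higher.

Disjunctive ASP with function symbols was studied by \citet{ES10,ES09}. Their FDNC programs are \Exp{}-complete. For the disjunctive core of their bidirectional programs they obtain \Exp{2}-completeness, using tree automata and saturation. The bounded-width entry for guarded programs in Table~\ref{table} is close to that result, and our lower bounds follow the same general strategy. The finitary nature of minimality for infinite disjunctive programs was used by \citet{EG97}. Passing consequences along a finite tree of theories appears in \citet{AM05}, and \citet{JPW09} compute answer sets over finite tree decompositions. Our obligations adapt the breakpoint construction of \citet{MH84}.

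We have shown that, for each of the four guarded classes, disjunction raises the combined complexity of the answer set semantics by exactly one exponential. The Skolem reading of existential quantifiers matters for this. Under the semantics of \citet{AMP17}, which avoids Skolem terms, guarded rules are undecidable, and circumscription in the guarded fragment is non-elementary \citep{LM24}. It would be useful to know how much equality between Skolem terms can be allowed while keeping an elementary bound.

\appendix
\section{Appendix: Proofs}\label{proofs}

\subsection{Basic Results}

We use propositional compactness and two standard results. B\"uchi games on finite graphs can be solved in time polynomial in the size of the graph \citep{GTW02}. The classes \Exp{2} and \Exp{3} equal alternating space $2^{n^{O(1)}}$ and $2^{2^{n^{O(1)}}}$, respectively \citep{CKS81}. A step counter makes all computations halt within these space bounds.

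\begin{lemma}\label{tree}
\leavevmode
\begin{enumerate}
\item[(a)] Each term in a bag is born at exactly one node. The nodes whose bags contain it form a connected set with that node at the top.
\item[(b)] If a set of terms lies in some bag, there is a highest node whose bag contains it. This node is the root or the birth node of one of the terms.
\item[(c)] A term in a bag of the subtree at $w\ne\rt$ is born in that subtree or lies in $\Old(w)$.
\item[(d)] If an atom belongs to $A_u$ for some $u$ inside the subtree at $w$ and for some $u$ outside it, then it belongs to $J_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give constants nesting depth $0$ and terms $f()$ depth $1$. By induction, the new terms at level $n$ of the tree have depth $n$ and the old terms have smaller depth.

We show, by induction on the depth of $\bar t$, that a pair $(r,\bar t)$ occurs at most once in the tree. If $\bar t$ contains no function term, its parent must be the root. Otherwise a deepest entry $f(\bar s)$ of $\bar t$ is new at the parent. The parent is then $(r',\bar s)$, where $r'$ is the only rule containing $f$, and this pair occurs only once. It follows that birth nodes are unique. Every old term of a node lies in the bag of its parent, which gives (a) and (c).

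An intersection of connected sets of nodes is connected. Also, if a set of terms lies in $\Old(w)$, it lies in the bag of the parent of $w$. This gives (b), and also (d) for ordinary atoms and triggers. A message belongs to $A_u$ for just two adjacent nodes $u$, so (d) holds for messages too.
\end{proof}

\subsection{Proofs about local theories}

\begin{proof}[Proof of Lemma~\ref{admissible}]
(i) In the general mode, a variable that is not harmful occurs at a rigid position of $B_r^+$. Its value is therefore in $K$, which is contained in every bag. The harmful frontier variables are guarded, so $\bar x_r\theta$ lies in one bag. In the small mode the whole frontier is guarded, with the same conclusion.

Let $v$ be the highest node whose bag contains $\bar x_r\theta$. If $r$ is not generating, the arguments of $F_r\theta$ lie in $\Bag(v)$. If $r$ is generating, then $(r,\bar x_r\theta)$ is a child of $v$ by Lemma~\ref{tree}(b), and its bag contains those arguments. A rigid position in $F_r$ holds a constant of $P$ or a variable that is not harmful. Hence it holds an element of $K$ in $F_r\theta$.

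(ii) Let $H$ be the set of admissible atoms of an answer set $T$. Then $D\subseteq H$. If the premise of a formula of $P^T$ holds in $H$, its conclusion holds in $T$, and by (i) it holds in $H$. So $H$ is a model of $D\cup P^T$, and $H=T$ by minimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{localize}]
The argument treats each rule separately, so it applies to both $\Psi$ and $\Phi$. Call $\theta$ a \emph{match} of $r$ if $B_r^+\theta\subseteq H$ and $B_r^-\theta\cap T=\emptyset$.

Suppose first that $H$ comes from a model of $\Psi$. By (L1), $D\subseteq H\subseteq T$. Let $\theta$ be a match of $r$. By (L2) and Lemma~\ref{admissible}(i), it suffices to show that $[r,\bar x_r\theta]$ is true. For direct $r$ this follows from (L3). Let $r$ be indirect and assume that the trigger is false.

By safety, every value of $\theta$ lies in a bag. For each node $v$, let $\tau_v$ be the restriction of $\theta$ to the variables with values in $\Bag(v)$. Let $X_v$ be the set of variables whose values are born in the subtree at $v$. The set $V=\set{\rt}\cup\set{v\mid X_v\ne\emptyset}$ is finite.

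At each $v\in V$, the map $\tau_v$ and the sets $X_w$ of the children form a plan with $X=X_v$. Disjointness follows from Lemma~\ref{tree}(a), and (P1) and (P3) are immediate. For (P2), note that $Y\theta$ lies in one bag. If $Y$ meets $X_w$, that bag is in the subtree at $w$, and Lemma~\ref{tree}(c) applies.

In the clauses of these plans, the ordinary premises are true and the only trigger that can occur is the false one. Moreover $\tau_v|w=\tau_w|w$ for a child $w$ of $v$. Induction from the leaves of $V$ shows that $\msg{v,r,X_v,\tau_v|v}$ is true for each $v\in V\setminus\set\rt$. Then the clause at the root is false, a contradiction.

\medskip
Conversely, let $H\subseteq T$ be a model of $D\cup P^T$. Make $[r,\bar t]$ true exactly when $\bar t=\bar x_r\theta$ for some match $\theta$ of $r$. Then (L1)--(L3) hold. With these values fixed, each clause (L4) at a node other than the root is either satisfied or a definite clause on messages. Give the messages the least assignment that satisfies these clauses. It remains to check (L4) at the root.

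Assume that the clause of a plan for $r$ at the root is false. Unfold finite derivations of the messages in its premise. A clause has at most one premise from each child, so we obtain a finite set $V$ of nodes, closed under parents, with one plan at each $v\in V$. Write $\tau_v$ for its map and $X_v$ for its set $X$. The clauses of these plans have true premises and no true trigger. For a child $w\in V$ of $v$, the plan at $v$ assigns to $w$ the set $X_w$, and $\tau_v|w=\tau_w|w$. To the children outside $V$ it assigns the empty set.

By (P1) and disjointness, each variable $x$ lies in $\tau_v^{-1}(\New(v))$ for exactly one $v\in V$. Define $x\theta=x\tau_v$ for that $v$. Then $X_v$ is the set of variables whose $\theta$-values are born in the subtree at $v$. We claim that
\begin{equation*}
\text{for $v\in V$, $\tau_v$ is the restriction of $\theta$ to the variables with values in $\Bag(v)$.}\tag{$*$}
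\end{equation*}
For values in $\New(v)$ this follows from the definition of $\theta$ and the uniqueness of birth nodes. For values in $\Old(v)$ it follows by induction from the parent $u$, since $\Old(v)\subseteq\Bag(u)$ and $\tau_u|v=\tau_v|v$.

Let $Y$ be as in (P2). Let $u\in V$ be a deepest birth node of a term of $Y\theta$, or the root if $Y=\emptyset$. Then $Y\subseteq\dom\tau_u$. This is clear if $u=\rt$. Otherwise $Y$ meets $X_u$, so by (P2) at the parent each variable of $Y$ is in $X_u$ or has its value in $\Old(u)$. Those in $X_u$ have values born at $u$, by the choice of $u$. Now apply $(*)$.

It follows that each atom of $B_r^+\theta$ is a premise of one of the chosen clauses, so $B_r^+\theta\subseteq H$. It also follows that $[r,\bar x_r\theta]$ occurs in the conclusion of one of them, so this trigger is false.

Finally, suppose that $\gamma\theta\in T$ for some $\gamma\in B_r^-$. The values of the variables of $\gamma$ then lie in one bag. By Lemma~\ref{tree}(b), the highest node with such a bag is in $V$. At that node $(*)$ contradicts (P3). Hence $\theta$ is a match with a false trigger, contrary to the way the triggers were assigned.
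\end{proof}

\subsection{Proofs about certificates}

\begin{proof}[Proof of Proposition~\ref{provable}]
By Lemma~\ref{localize}, $\Phi$ entails all atoms of $T$ exactly when no proper subset of $T$ is a model of $D\cup(P^\circ)^T$. When this holds, the same lemma shows that $\Psi$ is satisfiable exactly when $T\models D\cup P^T$. If $T$ satisfies the reducts of the constraints, so do its subsets. The two conditions together therefore say that $T$ is a minimal model of $D\cup P^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{certificate}]
Suppose that $T$ has a certificate. By (C1), $T$ is admissible and $\Psi$ is satisfiable. Write $\Phi_{\ge v}$ for the union of the theories $\Phi_u$ in the subtree at $v$.

By (C5), no infinite descending path avoids breakpoints. So a property holds at all nodes $v\neq\rt$ if it holds at the breakpoints and passes to any other such node from its children. We use this principle twice. First, $\Phi_{\ge v}\models O_v$: this is trivial at breakpoints, and (C4) gives the induction step. Second, $\Phi_{\ge v}\models U_v$: at breakpoints this follows from (C4) and the first statement, and (C3) gives the induction step.

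Induction from the root with (C2) now shows that $\Phi$ entails every $E_v$ and every atom of $T\cap G_v$. By Proposition~\ref{provable}, $T$ is an answer set.

\medskip
Conversely, let $T$ be an answer set. By Lemmas~\ref{admissible} and~\ref{localize} there is an assignment $I$ satisfying (C1). For each $v$ choose a finite set $\Phi'_v$ of consequences of $\Phi_v$, using only atoms of $\Phi_v$, so that $\Phi'=\bigcup_v\Phi'_v$ entails all atoms of $T$. By Proposition~\ref{provable}, $\Phi'_v=\Phi_v$ is one such choice. Another will be used in the next proof.

The \emph{projection} of a theory to $J_v^\circ$ is the Boolean function satisfied exactly by the restrictions of the models of that theory. For $v\ne\rt$, let $E_v$ and $U_v$ be the projections of $\Phi'$ and $\Phi'_{\ge v}$. Let $U_v^n$ be the projection of the union of the theories $\Phi'_u$, for $u$ in the subtree at $v$ at distance less than $n$ from $v$. Thus $U_v^0=\top$.

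By Lemma~\ref{tree}(d), assignments to different parts of the tree can be combined whenever they agree on the interfaces. Consequently
\[
\Phi'_v\land\bigwedge_w U_w\models U_v
\qquad\text{and}\qquad
\Phi'_v\land\bigwedge_w U_w^n\models U_v^{n+1}.
\]
For the same reason, every assignment to $A_v$ that satisfies $\Phi'_v\land E_v\land\bigwedge_w U_w$ extends to a model of $\Phi'$. Here $E_v$ provides the extension outside the subtree at $v$, and each $U_w$ provides it in the subtree at $w$. Such a model satisfies $T$ and every $E_w$. Since $\Phi_v$ entails $\Phi'_v$, conditions (C2) and (C3) hold.

The set $J_v^\circ$ has finitely many assignments. By compactness there is thus an $n(v)\ge1$ with $U_v=U_v^{n(v)}$. We define numbers $k(v)$ from the top down and put $O_v=U_v^{k(v)}$. The children of the root get $k=0$. For a child $w$ of $v\ne\rt$, put $k(w)=n(v)-1$ if $O_v=\top$, and $k(w)=k(v)-1$ otherwise. In the latter case $k(v)\geq1$, because $U_v^0=\top$. The second entailment above gives (C4). The numbers $k$ decrease strictly as long as no breakpoint is met, which gives (C5).
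\end{proof}

\begin{proof}[Proof of Lemma~\ref{simple}]
For normal rules, the formulas (L1)--(L3) split into Horn clauses. Consider the clause of a plan at $v$.

Suppose that the frontier meets some $X_w$. By (P2) it meets no other $X_{w'}$. The clause has no trigger, and the message of $v$, if present, is flipped. After flipping, the message of $w$ is thus the only positive literal.

Suppose that the frontier meets no $X_w$. Then no premise is flipped. If the conclusion has both a trigger and a message, some frontier variable has its value in $\New(v)$, so the message is flipped. Again at most one positive literal remains.

Now let $T$ be an answer set. The Horn theory $\Phi$ is satisfiable and entails $T$, so all atoms of $T$ are derivable from its definite clauses. For each derivable atom choose one clause that derives it at the earliest possible stage, and one node whose theory contains that clause. Let $\Phi'_v$ consist of the clauses chosen at $v$. Then $\Phi'$ entails $T$, and its clauses have distinct heads.

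Use this family in the preceding proof. By compactness, each function in the resulting certificate is a projection of a finite subset of $\Phi'$. It is therefore enough to show that eliminating one atom $y$ from a finite set of definite clauses preserves distinctness of heads. Delete tautologies first. If no clause has head $y$, elimination deletes the clauses containing $y$. Otherwise it deletes the unique clause with head $y$ and substitutes its body for $y$ in the other bodies. In both cases the heads remain distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Say that nodes $w=(r,\bar t)$ and $w'=(r,\bar t')$ have the same \emph{sort} if some bijection $h\colon\Old(w)\to\Old(w')$ fixes $K$ pointwise and maps $\bar t$ to $\bar t'$. Extend $h$ to the terms born in the subtree at $w$ by $h(f(\bar s))=f(h(\bar s))$. This gives an isomorphism of the two subtrees. It preserves admissibility, the construction of the local theories, and simplicity of functions. We represent a sort by a pair $(r,\bar t)$ in which the terms outside $K$ are replaced by placeholders, numbered in order of first occurrence.

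A \emph{label} of $w$ consists of an assignment to $J_w$ and functions $U_w,E_w,O_w$. When $P$ is normal we allow only simple functions, which is enough by Lemma~\ref{simple}.

Consider the following game on pairs of a sort and a label. At a pair representing $v$, the first player extends the assignment from $J_v$ to $A_v$ and chooses the three functions for each child, subject to (C1)--(C4) at $v$. The second player picks a child, and play continues from its sort and label. A player who cannot move loses. The first player wins an infinite play if it visits labels with $O=\top$ infinitely often.

The first player wins from a label of $w$ exactly when that label extends to the subtree at $w$ in accordance with (C1)--(C5). Indeed, such an extension is a winning strategy. Conversely, plays correspond to branches, so a winning strategy labels the whole subtree. Its local assignments fit together by Lemma~\ref{tree}(d). By Theorem~\ref{certificate}, an answer set exists if and only if one can choose an assignment to $A_\rt$, and winning labels for the children of the root that agree with it, so that (C1) and (C2) hold at the root.

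\medskip
Let $n$ be the size of $P\cup D$. A bag has $O(n)$ terms. A node $v$ with $b$ children has at most $(|\Bag(v)|+b+1)^{|\Var(r)|}$ plans for $r$. Hence there is a bound $s=2^{n^{O(1)}}$ on the number of sorts, the number of children of a node, and the sizes of $A_v$ and $\Psi_v$. If $P$ is fixed, we can take $s=n^{O(1)}$.

Let $j\le s$ bound $|J_w^\circ|$, and let $\kappa$ bound the number of allowed functions of $J_w^\circ$. The game has $(2\kappa)^{s^{O(1)}}$ positions and moves. Each move can be checked by truth tables in time $2^{s^{O(1)}}$. We can thus solve the game and try all choices at the root in time $(2\kappa)^{s^{O(1)}}$.

In general $\kappa\le2^{2^j}$, which gives \Exp{3}. If $P$ is fixed, then $j$ is polynomial and we get \Exp{2}. If $P$ is weakly guarded and of bounded width, then in the general mode all proper rules are direct. So $J_w^\circ$ contains no messages, and only polynomially many ordinary atoms and triggers. Again we get \Exp{2}. For normal programs $\kappa\le(2^j+1)^j$, and the time is $2^{s^{O(1)}}$. This gives \Exp{2}, and \Exp{} for fixed $P$.

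Finally let $P$ be fixed and frontier-guarded, and use the small mode. The game is now independent of $D$, so its winning positions form a fixed finite table. Guess the assignment to $A_\rt$ and winning labels for the polynomially many children of the root. Condition (C1) is checked in polynomial time, and (C2) is one propositional entailment of polynomial size. This gives $\Sigma_2^p$. If $P$ is normal, both sides of that entailment are Horn after flipping. It can then be checked in polynomial time, which gives NP.
\end{proof}

\subsection{Proofs about minimal models and alternation}

\begin{proof}[Proof of Lemma~\ref{tiling}]
Write configurations as words of length $2^N$ over an alphabet $\Delta$, in which the scanned cell also records the state. For $d\in\set{0,1}$ there is a function $\delta_d\colon\Delta^3\to\Delta$ that computes a cell of the $d$-th successor from that cell and its two neighbours. A missing neighbour is read as the blank $\Box$.

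A tile is a tuple $(c_-,c,c_+,q,\alpha,z)$, where $c_-,c,c_+\in\Delta$, $q$ is a state, and $\alpha,z\in\set{0,1}$. We impose three conditions. If $c$ records a state, that state is $q$. If $q$ is halting, then $\alpha=1$ exactly when $q$ is accepting. If $z=1$, then $c_+=\Box$.

The sets $\p{Left}$, $\p{Right}$ and $\p{Fin}$ are given by $c_-=\Box$, by $c_+=\Box$, and by $q$ being halting. A tile and a primed tile to its right satisfy $\p{Hor}$ if
\[
c'_-=c,\qquad c'=c_+,\qquad q'=q,\qquad \alpha'=\alpha,\qquad z'\ge z.
\]
A tile and two tiles indexed by $d=0,1$ satisfy $\p{Ver}$ if $c_d=\delta_d(c_-,c,c_+)$ for both $d$, and $\alpha$ equals $\alpha_0\lor\alpha_1$ for existential $q$ and $\alpha_0\land\alpha_1$ for universal $q$. The tile $t_j$ consists of cells $j-1,j,j+1$ of the initial configuration, the initial state, and $\alpha=1$. It has $z=1$ exactly when $j=m-1$.

In a solution, the root row has $z=1$ from column $m-1$ on. Its components $c$ therefore spell the initial configuration. Suppose that a row spells a reachable configuration. Its common component $q$ is the state of that configuration, and its components $c_-,c_+$ are the true neighbours. So the row is a leaf exactly when the configuration halts, and otherwise its two children spell the two successors. By induction from the leaves, $\alpha=1$ exactly in the accepting configurations. Hence $\omega$ is accepted.

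Conversely, if $\omega$ is accepted, the full computation tree gives a solution. We take $z=1$ in the root row from column $m-1$ on, and $z=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{saturate}]
Put $S=2^N$. Let $\lambda$ assign a tile to each term built from $o,f_0,f_1$, and let $a<S$ have binary digits $a_0,\dots,a_{N-1}$, least significant first. Let $L(\lambda,a)$ be the least set that contains all atoms $\p{tile}_{\lambda(x)}(x)$ and $\p{sel}^j_{a_j}(o)$ and satisfies all rules of $\Pi$ other than (R2) and (R6).

For $u\in\set{0,1}^*$ and $i<S$ define terms $x_{u,i}$ as follows. For the empty word $u$, put $x_{u,0}=o$. In general put $x_{u,i+1}=f_0(x_{u,i})$ for $i<S-1$, and $x_{ud,0}=f_d(x_{u,S-1})$. These terms are pairwise distinct. Put $\rho_u(i)=\lambda(x_{u,i})$. Let $W_\lambda$ be the least set that contains the empty word and contains $u0,u1$ whenever it contains $u$ and $\rho_u$ does not end in $\p{Fin}$.

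In $L(\lambda,a)$, the rules (R1) give $x_{u,i}$ the binary digits of $i$. So $\p{carry}_1^N(x_{u,i})$ holds exactly when $i=S-1$. The only $\p{next}$ edges at these terms lead from $x_{u,i}$ to $x_{u,i+1}$. By (R3), $\p{col}_t(x_{u,i})$ holds exactly when $t=\rho_u(a)$.

By (R4), the set of those $u$ for which $\p{good}(x_{u,0})$ holds is the least set $Z$ with the following closure property. It contains $u$ if $\rho_u$ respects $\p{Hor}$ and ends in $\p{Right}$, and one of the following holds:
\begin{itemize}
\item $\rho_u$ ends in $\p{Fin}$;
\item $\rho_u$ does not end in $\p{Fin}$, both $u0$ and $u1$ are in $Z$, their rows start in $\p{Left}$, and $(\rho_u(a),\rho_{u0}(a),\rho_{u1}(a))\in\p{Ver}$.
\end{itemize}
Taking (R5) into account, $\p{ok}\in L(\lambda,a)$ exactly when $W_\lambda$ is finite and its rows satisfy the conditions for a solution, with $\p{Ver}$ required only in column $a$. Neither $W_\lambda$ nor the rows depend on $a$. Thus a solution exists if and only if, for some $\lambda$, we have $\p{ok}\in L(\lambda,a)$ for every $a$.

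Suppose that $\lambda$ has this property. Let $T$ be the closure, under the rules other than (R2), of the tile atoms of $\lambda$ and all atoms $\p{sel}_b^j(o)$. Then $T$ is a model of $\Pi$ with exactly one tile at each term, and it contains $\p{ok}$. By (R2), any model $H\subseteq T$ contains the tile atoms of $\lambda$ and the selection atoms of some $a$. So it contains $L(\lambda,a)$, hence $\p{ok}$, and hence all selection atoms by (R6). Thus $H=T$, and $T$ is minimal.

Conversely, let $T$ be a minimal model that contains $\p{ok}$. Choose $\lambda$ with all its tile atoms in $T$. By (R6), $L(\lambda,a)\subseteq T$ for every $a$. If some $L(\lambda,a)$ omitted $\p{ok}$, it would satisfy both (R2) and (R6), and would be a smaller model of $\Pi$. So every $L(\lambda,a)$ contains $\p{ok}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are Theorem~\ref{upper}(i). The answer sets of a positive program extended with $\bot\lif\lnot\p{ok}$ are its minimal models that contain $\p{ok}$. In view of the inclusions between the classes, five reductions suffice.

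\medskip\noindent\textit{1. Guarded programs of width two.}
For a language in \Exp{2}, Lemma~\ref{tiling} applies with $N$ polynomial in the input length. Then $\Pi$ can be written in polynomial time, and Lemma~\ref{saturate} gives \Exp{2}-hardness.

\medskip\noindent\textit{2. A fixed weakly guarded program.}
Fix a machine for a \Exp{2}-complete language, so that the tiling system is fixed. Replace each atom $p^j(x)$ by $p(x,j)$. In a rule scheme with parameter $j$, use variables $j,j'$ for $j,j+1$ and add $\p{succ}(j,j')$ to the body. For the superscripts $0$ and $N$, use a fresh variable $i$ and add $\p{zero}(i)$ or $\p{top}(i)$. The database consists of the translated input facts, $\p{zero}(0)$, $\p{top}(N)$, and $\p{succ}(j,j+1)$ for $j<N$.

The program no longer depends on the input. The three new predicates occur in no head, so the new variables are not harmful. The variables $x,y$ keep their guards. Hence the program is weakly guarded.

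\medskip\noindent\textit{3. Guarded programs.}
For a language in \Exp{3}, Lemma~\ref{tiling} applies with $N=2^n-1$, where $n$ is polynomial in the input length. Replace $p^j(x)$ by $p(x,\bar\jmath)$, where $\bar\jmath$ is the $n$-tuple of constants $0,1$ that spells $j$ in binary. The pairs $(j,j+1)$ with $j<N$ are exactly the Boolean instances of the $n$ patterns
\[
\bar\jmath=(\bar z,0,1,\dots,1),\qquad \bar\jmath\,'=(\bar z,1,0,\dots,0),
\]
where $\bar z$ is a tuple of $0,\dots,n-1$ distinct variables. Each scheme with parameter $j$ thus becomes $n$ rules. To guard them, add the rules
\[
g(x,x,\bar 0)\lif\p{node}(x),\qquad
g(x,y,\bar 0)\lif e_d(x,y),\qquad
g(x,y,\bar\jmath\,')\lif g(x,y,\bar\jmath),
\]
the last one for each pattern. Then add $g(x,y,\bar\jmath)$, $g(x,x,\bar\jmath)$ or $g(o,o,\bar\jmath)$ to the body, according to whether the scheme has two variables, one, or none. The result is guarded and has polynomial size.

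\medskip\noindent\textit{4. Frontier-guarded programs of width two.}
Take $N$ and the patterns as in case 3, but do not use $g$. Attach a binary tree of depth $n$ to each node of (R1). This is done by $\p{lev}_0(x)\lif\p{node}(x)$ and, for $i<n$ and $b\in\set{0,1}$,
\[
\p{ch}(u,h_{i,b}(u))\land\p{val}(h_{i,b}(u),b)\land\p{lev}_{i+1}(h_{i,b}(u))\lif\p{lev}_i(u).
\]
Replace each indexed atom $p(x,j_1,\dots,j_n)$ by $p(u_n)$, and add to the body of its rule
\[
\p{node}(u_0)\land\bigwedge_{i=1}^n\bigl(\p{ch}(u_{i-1},u_i)\land\p{val}(u_i,j_i)\bigr).
\]
Here $u_0$ stands for the first argument $x$, and $u_1,\dots,u_n$ are fresh variables. The two selection atoms in the head of (R2) share the same fresh variables. The added formula makes $u_n$ the unique leaf below $x$ with address $j_1\cdots j_n$, and different pairs of a node and an address give different leaves.

A rule with an indexed head now has one frontier variable. Every other rule keeps the guard of its frontier. The program is therefore frontier-guarded, of width two and of polynomial size.

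\medskip
In cases 2--4, the auxiliary predicates are given as facts or are derived without disjunction from $\p{node}$ and $e_d$. The sets $L(\lambda,a)$ change only by an injective renaming of atoms and by the addition of a fixed set of auxiliary atoms. Under that renaming, the applicable instances of (R2) and (R6) are also the same. So the proof of Lemma~\ref{saturate} applies unchanged, and the three reductions are correct.

\medskip\noindent\textit{5. A fixed guarded program.}
This is the reduction of \citet{EG95}. Deciding the truth of $\exists\bar p\,\forall\bar q\,\varphi$, with $\varphi$ in 3-DNF, is $\Sigma_2^p$-complete. Use the literals as constants. Let $\p{opp}$ hold for complementary pairs, $\p{term}$ for the triples that form the disjuncts of $\varphi$, and $\p{univ}$ for the literals over $\bar q$. The program is
\begin{gather*}
\p{true}(x)\lor\p{true}(y)\lif\p{opp}(x,y).\qquad
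\p{true}(x)\lif\p{univ}(x)\land\p{ok}.\\
\p{ok}\lif\p{term}(x,y,z)\land\p{true}(x)\land\p{true}(y)\land\p{true}(z).
\end{gather*}
The last two paragraphs of the proof of Lemma~\ref{saturate} apply, with an assignment to $\bar p$ in place of $\lambda$ and an assignment to $\bar q$ in place of $a$. They show that the formula is true exactly when some minimal model contains $\p{ok}$.
\end{proof}

\subsection{Proofs about the consequences}

\begin{proof}[Proof of Theorem~\ref{normal}]
The constraints obtained from a query are normal, so the upper bounds follow from Theorem~\ref{upper}(ii).

Conjunctive query entailment is \Exp{2}-hard for guarded existential rules without negation or disjunction. It is \Exp{}-hard for a fixed weakly guarded set of such rules and a fixed query \citep{CGK13}. For these rules, entailment is truth in the least model of the Skolemization, which is the only answer set.

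For coNP-hardness take the guarded rules $\p{in}(x)\lif\p{vertex}(x)\land\lnot\p{out}(x)$ and $\p{out}(x)\lif\p{edge}(x,y)\land\p{in}(y)$. Their answer sets correspond to the kernels of the input digraph, whose existence is NP-complete \citep{Chv73}. Use a fresh nullary atom as the query.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{capture}]
One direction is the data complexity bound of Theorem~\ref{upper}. The databases with fewer than two constants fall into finitely many isomorphism types and do not affect it.

Conversely, let $\mathcal C$ be in \Exp{2}, and let $h\ge1$ bound the arities of its signature. Given a linear order on the $d\ge2$ constants of $D$, encode $D$ by a word of length $m=d^h$, indexed by the $h$-tuples in lexicographic order. The letter at $(a_1,\dots,a_h)$ records, for each predicate $R$ of arity $i$, whether $R(a_1,\dots,a_i)\in D$. The codes of members of $\mathcal C$ form a language in \Exp{2}. Choose an alternating machine for it and a number $k>h$ such that, for all $d\geq 2$, the machine stays within $2^N$ cells, where $N=d^k-1>m$.

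Take the program of case 2 in the proof of Theorem~\ref{main}, with $k$-tuples of constants of $D$ in place of the numbers $0,\dots,N$, and add $\bot\lif\lnot\p{ok}$. Its predicates are chosen outside the signature of $\mathcal C$. The relations on tuples needed for $\p{succ}$, $\p{zero}$, $\p{top}$ and $\p{stop}$ are first-order definable from the order. Those for $\p{in}_t$ are first-order definable from the order and $D$, by the last sentence of Lemma~\ref{tiling}.

Now add function-free rules that choose an orientation of each pair of distinct constants of $D$, constraints that enforce transitivity, and stratified rules that compute these first-order relations. This lower part has one answer set for each linear order. It uses no predicate defined in the upper part, so none of its positions is affected. The whole program is therefore weakly guarded.

By the splitting theorem \citep{LT94}, the answer sets of the whole program are obtained by taking an answer set of the lower part and using it as a database for the upper part. For every order, the upper part has an answer set exactly when the machine accepts the code of $D$, that is, when $D\in\mathcal C$.
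\end{proof}

\begin{proof}[Proof of Corollary~\ref{separate}]
For programs in $\mathcal N$, the existence problem is in \Exp{2}, and in \Exp{} for data complexity. For normal programs this is Theorem~\ref{upper}(ii). For function-free programs it follows by grounding and exhaustive search. By the time hierarchy theorem, $\Exp{}\subsetneq\Exp{2}\subsetneq\Exp{3}$. Part (i) follows from Theorem~\ref{capture}, and part (ii) from Theorem~\ref{main}, since the facts of a database are themselves guarded rules.
\end{proof}

\end{document}
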